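\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\les}{\lesssim}
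\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Bouncy Particle and Zig-Zag Samplers in infinite dimensions]{Bouncy Particle and Zig-Zag Samplers in Infinite Dimensions: Well-posedness and Dimension-free Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bouncy Particle Sampler and the Zig-Zag Sampler for targets with a density relative to a Gaussian measure $\mathcal N(0,\Sigma)$ on a Hilbert space. We prove that the infinite dimensional Bouncy Particle Sampler is non-explosive from every point of its state space, under a trace condition on the velocity covariance. When this condition fails, its finite dimensional approximations converge to randomized Hamiltonian Monte Carlo. For both samplers, and for targets that need not be log-concave, we then determine up to constants the cost of estimating Lipschitz functionals, as a function of the velocities and of the discretisation level. Neither infinite dimensional sampler has a spectral gap. Nevertheless, with velocity covariance $\Sigma^2$ for the Bouncy Particle Sampler and $\Sigma^3$ for the Zig-Zag Sampler, an error $\varepsilon$ costs $O(\varepsilon^{-2})$ events, uniformly in the dimension. This answers two questions of Dobson and Bierkens. The method also proves the cost of order $\sqrt d$ that was predicted for the Bouncy Particle Sampler by Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet.
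\end{abstract}

\maketitle

{\sc AMS Classification (MSC 2020).} 60J25 (primary); 65C05, 60J22, 46N30 (secondary).

\tableofcontents

\section{Introduction}

A \emph{piecewise deterministic Markov process (PDMP)} follows a deterministic flow which is interrupted by jumps, called events, that occur at a state-dependent rate \cite{Davis}. The two best known PDMPs for sampling a distribution $\pi$ are the Bouncy Particle Sampler (BPS) \cite{PdW,BVD} and the Zig-Zag Sampler (ZZS) \cite{BFR}. Both move along straight lines. At an event the BPS reflects its velocity in a level set of the density or draws a new velocity, and the ZZS reverses one component of its velocity. Their computational cost is measured by the number of events.

In Bayesian inverse problems and for conditioned diffusions, $\pi$ has a density relative to a Gaussian measure $\mathcal N(0,\Sigma)$ on a function space. One then wants a sampler that exists on this space and whose cost stays bounded as the discretisation is refined \cite{Stuart,HSV}. Dobson and Bierkens \cite{DB} began this programme for PDMPs. They proved exponential convergence for the Boomerang Sampler, whose flow preserves the Gaussian measure. For the two straight-line samplers they obtained no general convergence result, and they left two questions open.
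\begin{enumerate}[(1)]
\item Does the infinite dimensional BPS exist, or can infinitely many reflections occur in finite time \cite[Section 4.2]{DB}? The finite dimensional argument fails, because the kinetic energy that reflections conserve is almost surely infinite.
\item How should the velocities be chosen? For the ZZS with a Gaussian target and a quadratic functional this is answered in \cite[Section 4.1.1]{DB}. The question is raised there for other functionals, general targets and other samplers.
\end{enumerate}

The finite dimensional theory gives costs that grow with the dimension $d$. Hypocoercivity bounds \cite{ADNR,LW} and scaling limits \cite{BKR} lead to order $d$ events per independent sample for either sampler. See \cite{EGHLM,LL1,LL2} for recent non-asymptotic results and \cite{Survey} for a survey. Deligiannidis, Paulin, Bouchard-C\^ot\'e and Doucet \cite{DPBD} showed that low dimensional marginals of the BPS converge to randomized Hamiltonian Monte Carlo, and predicted from this that order $\sqrt d$ events suffice for such marginals. A lower bound of order $\sqrt d$ for a class of PDMPs on product targets is given in \cite{Chevallier}. Modified algorithms with a smaller power of $d$ appear in \cite{Chevallier,CCLZ}.

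In this work we answer both questions. Let $\gamma_j^2$ be the eigenvalues of $\Sigma$, and let the $j$-th coordinate move with typical speed $a_j\gamma_j$. We show that the BPS exists when $\sum_j a_j^2<\infty$, and that otherwise it degenerates into a Hamiltonian dynamics. Let $\cK_N$ be the smallest constant such that, with $N\le\infty$ coordinates, a stationary run with $m$ expected events estimates every $1$-Lipschitz functional with mean squared error at most $\cK_N/m$. Our main result is
\begin{equation}\label{eq:main}
\cK_N^{\mathrm{BPS}}\asymp\Big(\sum_{j\le N}a_j^2\Big)^{1/2}\sup_{j\le N}\frac{\gamma_j^2}{a_j^2},
\qquad
\cK_N^{\mathrm{ZZS}}\asymp\Big(\sum_{j\le N}a_j\Big)\sup_{j\le N}\frac{\gamma_j^2}{a_j}.
\end{equation}
The first expression is bounded in $N$ for $a_j=\gamma_j$, and the second for $a_j=\gamma_j^2$. So for every trace class $\Sigma$, both samplers can be tuned to match independent sampling up to a constant factor. This cannot be seen from a spectral gap, since in infinite dimensions neither sampler has one. The high modes relax arbitrarily slowly, but they contribute little to the variance of a Lipschitz functional.

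We bound resolvents using test functions built from the Poisson equation of a Langevin diffusion. This idea comes from hypocoercivity \cite{DMS,ADNR,BFLS} and from the theory of additive functionals \cite{KLO}. We differentiate the Poisson equation as in \cite{HS}. There are three further ingredients:
\begin{itemize}
\item a one-sided bound on the energy that the low modes of the BPS can extract from the high modes (Lemma~\ref{lem:tail});
\item an elliptic estimate for non-convex potentials which is uniform as the speeds degenerate (Lemma~\ref{lem:elliptic});
\item a two dimensional Hardy inequality, see \eqref{eq:hardy}, which replaces the refreshment that \cite{ADNR,LW,EGHLM} require of the ZZS in every coordinate.
\end{itemize}
In finite dimensions, ergodicity of the ZZS without refreshment is due to \cite{BRZ}.

\subsection{Structure of this work}
In Section~\ref{sec:construction} we construct the two samplers and identify their invariant measure. Section~\ref{sec:cost} contains the cost formula \eqref{eq:main}, the results on convergence to equilibrium, and the consequences for the choice of velocities. Section~\ref{sec:high} treats the BPS when its event rate diverges with the dimension. The proofs are collected in Section~\ref{sec:proofs}.

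\subsection{Notation}
Let $\cH$ be a separable Hilbert space, and let $\Sigma$ be a positive definite trace class operator on $\cH$ with eigenvalues $\gamma_1^2\ge\gamma_2^2\ge\cdots$. We use its eigenbasis to identify $\cH$ with $\ell^2$. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the inner product and norm, and $|\cdot|$ also denotes the Hilbert--Schmidt norm of a matrix. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ are reserved for $L^2$ spaces. The projection onto the span $\cH_N$ of the first $N$ eigenvectors is $\Proj_N$. We write $r^\pm=\max(\pm r,0)$. The target is
\[
\pi(dx)\propto e^{-\Phi(x)}\pi_0(dx),\qquad \pi_0=\mathcal N(0,\Sigma),
\]
and its formal potential is $U(x)=\frac12\la x,\Sigma^{-1}x\ra+\Phi(x)$.

We fix speeds $\beta_j=a_j\gamma_j>0$ and put $A=\operatorname{diag}(a_j)$, $B=\operatorname{diag}(\beta_j)$ and $S_N=\sum_{j\le N}a_j^2$. Velocities are written $v=B\xi$. Under the velocity distribution $\nu$ the $\xi_j$ are independent. They are standard Gaussian for the BPS and uniform on $\{-1,1\}$ for the ZZS. We set
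\[
\mu=\pi\times\nu,\qquad g_j(x)=\beta_j\partial_jU(x)=\beta_j\big(x_j/\gamma_j^2+\partial_j\Phi(x)\big).
\]

\section{Construction of the samplers}\label{sec:construction}

The following assumption is in force unless stated otherwise.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[(i)]
\item $\Phi$ is bounded from below and Fr\'echet differentiable, and $\nabla\Phi$ is $L$-Lipschitz.
\item $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is convex and $\Phi_2$ is bounded.
\item The sequence $(a_j)$ is non-increasing.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) are implied by the hypotheses of the convergence theorem for the Boomerang Sampler in \cite{DB}. They allow multimodal targets. Condition (iii) includes the velocity covariances $B^2=\Sigma^\zeta$ with $\zeta\ge1$, for which $\beta_j=\gamma_j^\zeta$.

Put $\kappa=\exp(\sup\Phi_2-\inf\Phi_2)$, and let $n$ be the smallest positive integer with
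\begin{equation}\label{eq:n}
(L+\kappa\gamma_1^2L^2)\,\gamma_{n+1}^2\le\tfrac12 .
\end{equation}
The constants implied by $\les$, $\ges$ and $\asymp$ may depend on $\Sigma$, $\Phi$, $a_1$, $a_n$ and the rate $\rho$ introduced below. They do not depend on $N$ or on the remaining speeds.

\subsection{Bouncy Particle Sampler}
Suppose that $S_\infty=\Tr(B^2\Sigma^{-1})<\infty$. Then $c_j=a_j^2+\beta_j$ is non-increasing and summable. The state space is
\[
\cZ=\Big\{(x,\xi)\in\cH\times\R^\N:\ g(x)\in\ell^2,\quad \sum_jc_j\xi_j^2<\infty,\quad \ell(x,\xi):=\sum_j\xi_jg_j(x)\text{ converges}\Big\}.
\]
We have $g(x)\in\ell^2$ for $\pi_0$-almost every $x$. For every such $x$, Kolmogorov's theorem on random series gives $(x,\xi)\in\cZ$ for $\nu$-almost every $\xi$. Hence $\mu(\cZ)=1$.

The BPS $Z_t=(X_t,\xi_t)$ follows the flow $(x+tB\xi,\xi)$. At a constant rate $\rho>0$ the variable $\xi$ is refreshed from $\nu$. At rate $\ell(x,\xi)^+$ it is reflected:
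\begin{equation}\label{eq:refl}
\xi\mapsto\xi-\alpha g(x),\qquad \alpha=2\ell(x,\xi)/|g(x)|^2 .
\end{equation}
Reflections preserve $\cZ$ and change the sign of $\ell$. The flow also preserves $\cZ$, because
\begin{equation}\label{eq:flow}
\begin{aligned}
g(x+tB\xi)&=g(x)+tA^2\xi+B\big(\nabla\Phi(x+tB\xi)-\nabla\Phi(x)\big),\\
\ell(x+tB\xi,\xi)&=\ell(x,\xi)+t|A\xi|^2+\la B\xi,\nabla\Phi(x+tB\xi)-\nabla\Phi(x)\ra .
\end{aligned}
\end{equation}
The construction of \cite{Davis} therefore defines a Markov process up to the supremum of its event times.

\begin{theorem}\label{thm:nonexp}
Let $(a_j)$ be non-increasing with $S_\infty<\infty$. Assume of $\Phi$ only that it is continuously differentiable with $|\nabla\Phi(x)|\les1+|x|$. Then, for every initial condition in $\cZ$, the BPS almost surely has finitely many events in every bounded time interval.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofs2}.
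\end{proof}

\begin{remark}
For $B^2=\Sigma^\zeta$ with $\zeta\ge2$ this is the process proposed in \cite[Section 4.2]{DB}, and every $x\in\cH$ is an admissible position. For $2\le\zeta\le4$ the space $\cZ$ contains the state space $\cH\times\{v:\Sigma^{-1}v\in\cH\}$ used there. For $\zeta\ge4$ it equals $\cH\times\{v:\Sigma^{-\zeta/4}v\in\cH\}$. So for $\zeta>4$ we exclude a null set of rough initial velocities, which the process started in $\cZ$ never visits.
\end{remark}

\subsection{Zig-Zag Sampler}
The ZZS follows the same flow, with $\xi\in\{-1,1\}^\N$. The sign of $\xi_j$ is reversed at rate
\[
\lambda_j(x,\xi)=(\xi_jg_j(x))^++\rho_j,\qquad \rho_j=\rho\mathbf 1_{\{j\le n\}} .
\]
In general we take $\rho>0$, so that a fixed finite number of coordinates have an excess switching rate. \emph{If $\Phi$ is convex we also allow $\rho=0$}, which is the canonical ZZS.

Suppose that $\sum_ja_j<\infty$. We take as positions the $x\in\cH$ with $g(x)\in\ell^1$, which form a set of full measure. Along any trajectory $|X_t-X_0|\le t|B\xi_0|$ and
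\[
\sum_j|g_j(X_t)-g_j(X_0)|\le tS_\infty+Lt|B\xi_0|^2 .
\]
The total rate is thus bounded on bounded time intervals, and the ZZS is non-explosive. Under a stronger condition on the speeds this construction is in \cite[Section 4.1]{DB}.

\subsection{Finite dimensional approximation and invariant measure}
For $N<\infty$ let $\pi_N$ be the probability measure on $\cH_N$ with density proportional to $e^{-U}$. Let $\mu_N$ be its product with the law of $(\xi_1,\dots,\xi_N)$. The $N$-dimensional samplers $Z^N$ are defined as above, with $g$ replaced by $\Proj_Ng$ on $\cH_N$. They exist for all speeds. We put $\pi_\infty=\pi$ and $Z^\infty=Z$. Whenever $N=\infty$ is allowed, we assume $S_\infty<\infty$ for the BPS and $\sum_ja_j<\infty$ for the ZZS.

The function $\Phi$ is bounded from below and grows at most quadratically. Jensen's inequality for the normalising constant therefore gives
\begin{equation}\label{eq:dom}
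\pi_N\les\pi_0\circ\Proj_N^{-1}.
\end{equation}
We denote the transition semigroup by $\cP_t$ and put $Jf(x,\xi)=f(x,-\xi)$.

\begin{prop}\label{prop:inv}
For both samplers and all $N\le\infty$, the measure $\mu_N$ is invariant and $\cP_t^*=J\cP_tJ$ on $L^2(\mu_N)$. As $N\to\infty$ the stationary process $X^N$ converges in law in $C([0,T];\cH)$ to the stationary process $X$, for every $T>0$.
\end{prop}

\begin{proof}
See Section~\ref{sec:proofs2}.
\end{proof}

\section{Computational cost and convergence to equilibrium}\label{sec:cost}

For the stationary sampler with $N\le\infty$ coordinates, let $\Lambda_N$ be the expected number of events of all types per unit time. Define
\[
e_N(T)=\sup_{\mathrm{Lip}(f)\le1}\E\Big|\frac1T\int_0^Tf(X_t^N)\,dt-\pi_N(f)\Big|^2,
\qquad
\cK_N=\sup_{T>0}\Lambda_NT\,e_N(T).
\]
Thus $\cK_N\varepsilon^{-2}$ expected events suffice for a root mean squared error $\varepsilon$. The relevant time scales are $\tau_j=a_j^{-2}$ for the BPS and $\tau_j=a_j^{-1}$ for the ZZS. We put
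\[
\omega_N(T)=\sup_{j\le N}\gamma_j^2\min(1,\tau_j/T).
\]

\begin{theorem}\label{thm:cost}
The following statements hold for both samplers and all $N\le\infty$.
\begin{enumerate}[(i)]
\item $e_N(T)\les\omega_N(T)$ for all $T>0$.
\item There is $c\ges1$ such that $e_N(T)\ges\gamma_j^2$ whenever $j\le N$ and $T\le c\tau_j$.
\item $\Lambda_N\asymp S_N^{1/2}$ for the BPS, and $\Lambda_N\asymp\sum_{j\le N}a_j$ for the ZZS.
\end{enumerate}
Consequently \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofs3}.
\end{proof}

In each formula of \eqref{eq:main} both factors are non-decreasing in $N$. This gives the following characterisation.

\begin{corollary}\label{cor:free}
The cost $\cK_N$ of the BPS is bounded in $N$ if and only if
\[
\sum_j\beta_j^2/\gamma_j^2<\infty\quad\text{and}\quad\inf_j\beta_j/\gamma_j^2>0 .
\]
The cost of the ZZS is bounded in $N$ if and only if
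\[
\sum_j\beta_j/\gamma_j<\infty\quad\text{and}\quad\inf_j\beta_j/\gamma_j^3>0 .
\]
In these cases also $\cK_\infty<\infty$. For every trace class $\Sigma$ the conditions hold with $\beta_j=\gamma_j^2$ and $\beta_j=\gamma_j^3$ respectively.
\end{corollary}

\begin{theorem}\label{thm:conv}
Let $N=\infty$.
\begin{enumerate}[(i)]
\item For both samplers, every $f\in L^1(\pi)$ and $\pi_0\times\nu$-almost every initial condition, we have $T^{-1}\int_0^Tf(X_t)\,dt\to\pi(f)$ almost surely.
\item For both samplers the operator norm of $\cP_t-\mu$ on $L^2(\mu)$ equals $1$ for every $t$.
\item For the BPS, $\|\cP_tf-\pi(f)\|^2\les\mathrm{Lip}(f)^2\,\omega_\infty(t)$ for Lipschitz $f:\cH\to\R$. If $X_0$ has a density with respect to $\pi_0$ and $\xi_0\sim\nu$ is independent of $X_0$, then the law of $Z_t$ converges to $\mu$ in total variation.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofs3}.
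\end{proof}

For the BPS with $B^2=\Sigma^\zeta$ and $\zeta\ge2$ we have $\omega_\infty(t)\le t^{-1/(\zeta-1)}$.

\begin{remark}[Initialisation]
By \eqref{eq:dom} and the local boundedness of $\Phi$, the Gaussian reference measure conditioned on the unit ball has a density with respect to $\pi_N$ that is bounded uniformly in $N$. The upper bounds of Theorem~\ref{thm:cost} therefore hold from this explicit initial law. We do not prove convergence from every deterministic initial position.
\end{remark}

\begin{remark}[Gradient evaluations]
Thinning in time windows, as in \cite{LL1}, simulates both samplers with $O(\Lambda_N)$ expected evaluations of $\nabla\Phi$ per unit time. For the BPS, \eqref{eq:flow} shows that $\ell$ changes along the flow at speed at most $k(\xi)=|A\xi|^2+L|B\xi|^2$, and $\E k\les S_N$. Evaluate $\ell$ after each event and on a time grid of mesh $S_N^{-1/2}$. Propose events at the last value of $\ell^+$ plus $kS_N^{-1/2}$. This rate exceeds the true rate by at most $2kS_N^{-1/2}$. For the ZZS use mesh $1$ and the bounds $a_j^2+L\beta_j|B\xi|$, whose sum is $O(\Lambda_N)$.
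\end{remark}

\subsection{Choice of velocities}

\begin{example}[Diffusion bridges]
The bridge of $dY=b(Y)\,dt+dW$ from $0$ to $0$ on $[0,1]$, with $b\in C_b^3(\R)$, corresponds to $\cH=L^2(0,1)$, $\gamma_j\asymp1/j$ and $\Phi(x)=\frac12\int_0^1(b^2+b')(x_t)\,dt$. This $\Phi$ is bounded and has a Lipschitz gradient. For velocity covariance $\Sigma^\zeta$ we obtain
\[
\cK_N^{\mathrm{BPS}}\asymp
\begin{cases}
N^{3/2-\zeta},&1\le\zeta<3/2,\\
\sqrt{\log(N+1)},&\zeta=3/2,\\
1,&3/2<\zeta\le2,\\
N^{2\zeta-4},&\zeta>2,
\end{cases}
\qquad
\cK_N^{\mathrm{ZZS}}\asymp
\begin{cases}
N^{2-\zeta},&1\le\zeta<2,\\
\log(N+1),&\zeta=2,\\
1,&2<\zeta\le3,\\
N^{\zeta-3},&\zeta>3.
\end{cases}
\]
The usual preconditioning by the prior, $\zeta=1$, is not dimension-free for either sampler. Neither is the BPS with $\zeta\ge4$.
\end{example}

\begin{example}[Other classes of functionals]
Let $0\le r<1$ satisfy $\sum_j\gamma_j^{2-2r}<\infty$, and consider functionals that are Lipschitz for the norm $|x|_r=|\Sigma^{-r/2}x|$. We apply Theorem~\ref{thm:cost} in the Hilbert space with this norm. Assumption~\ref{ass} remains valid, $\gamma_j$ becomes $\gamma_j^{1-r}$, and $a_j$ is unchanged. The expression for the ZZS in \eqref{eq:main} is then at least $\sum_{j\le N}\gamma_j^{2-2r}$. Equality holds exactly for the speeds $\beta_j\propto\gamma_j^{3-2r}$. These are the speeds found in \cite[Section 4.1.1]{DB} for $\Phi=0$ and the single functional $|x|_r^2$. For the BPS the speeds $\beta_j=\gamma_j^{2-r}$ give a bounded cost.
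\end{example}

\section{The Bouncy Particle Sampler with diverging event rate}\label{sec:high}

\subsection{Hamiltonian limit}
Put $F(x)=A(x+\Sigma\nabla\Phi(x))$, which is globally Lipschitz on $\cH$. Randomized Hamiltonian Monte Carlo \cite{BS} is the process $(Y,P)$ in $\cH\times\cH$ that follows
\[
\dot Y=AP,\qquad \dot P=-F(Y),
\]
while $P$ is refreshed from $\mathcal N(0,\Sigma)$ at rate $\rho$. We start it from $\pi\times\mathcal N(0,\Sigma)$. Let $Y^N$ be the position of the analogous process on $\cH_N$, with force $\Proj_NF$ and initial position drawn from $\pi_N$.

\begin{theorem}\label{thm:ham}
For $N<\infty$ the stationary BPS can be coupled with $Y^N$ so that
\[
\E\sup_{t\le T}|X_t^N-Y_t^N|\le C_TS_N^{-1/2},
\]
where $C_T$ does not depend on $N$. If $S_\infty=\infty$, then $\Lambda_N\to\infty$ and $X^N$ converges in law to $Y$ in $C([0,T];\cH)$.
\end{theorem}

\begin{proof}
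See Section~\ref{sec:proofs4}.
\end{proof}

The condition $S_\infty<\infty$ in Theorem~\ref{thm:nonexp} is therefore sharp. The Hamiltonian limit was discovered in \cite{DPBD}, as weak convergence of finitely many coordinates for strongly log-concave targets with partial refreshment.

\subsection{Strongly log-concave targets}
For $B^2=\Sigma$, Theorem~\ref{thm:cost} gives $\cK_N^{\mathrm{BPS}}\asymp\sqrt N$. This is the order predicted in \cite{DPBD}. The prediction also holds in the original setting of that paper, on average over the components of any Lipschitz statistic.

\begin{theorem}\label{thm:sqrtd}
Let $\pi\propto e^{-U}$ on $\R^d$, where $U\in C^2$ and $0<mI\le\nabla^2U\le MI$. Consider the stationary BPS with standard Gaussian velocities and $\rho=\sqrt M$. For every $k$ and every $1$-Lipschitz map $f:\R^d\to\R^k$,
\[
\E\Big|\frac1T\int_0^Tf(X_t)\,dt-\pi(f)\Big|^2\le\frac{85\sqrt M}{mT}\cdot\frac dm .
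\]
Hence $170\,(M/m)\sqrt d\,\varepsilon^{-2}$ expected events suffice for a mean squared error $\varepsilon^2d/m$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:proofs4}.
\end{proof}

The error $\varepsilon^2d/m$ is that of $\varepsilon^{-2}$ independent samples in the worst case. The convergence rate of \cite{LW} gives order $(M/m)^{1/2}d\,\varepsilon^{-2}$ events for the same task.

\begin{remark}
It is conjectured in \cite{DPBD} that the slowly mixing functions of the BPS form a low dimensional subspace. Fix $m$, $M$ and $T$. By Theorem~\ref{thm:sqrtd} the covariance matrix of $T^{-1/2}\int_0^Tf(X_t)\,dt$ has trace $O(d)$, so only $O(1)$ of its eigenvalues can be of order $d$. This is a form of the conjecture within the span of the components of $f$. We do not prove it on all of $L^2(\pi)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:construction}}\label{sec:proofs2}

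\subsubsection{Non-explosion}
A bounded interval contains finitely many refreshments, and each leads almost surely to a point of $\cZ$. It therefore suffices to prove Theorem~\ref{thm:nonexp} for the process without refreshments.

Fix $(x_0,\xi_0)\in\cZ$, $T>0$, $K>1$ and $\varepsilon\in(0,\frac12]$. Let $T_1<T_2<\cdots$ be the reflection times and $T_\infty=\sup_kT_k$. Let $\alpha_k>0$ be the coefficient in \eqref{eq:refl} at time $T_k$, and put $M_t=\sum_{T_k\le t}\alpha_k$.

For a cut-off $N$ write $y'=\Proj_Ny$ and $y''=y-y'$. Split $\ell_t=\ell(Z_t)$ as $\ell'_t+\ell''_t$, where $\ell_t'=\la\xi_t',g(X_t)'\ra$. Put
\[
\delta=c_{N+1},\qquad E=1+|\xi_0'|^2,\qquad \eta^2=\sum_{j>N}c_j\xi_{0,j}^2 .
\]
As $N\to\infty$,
\begin{equation}\label{eq:small}
\eta\to0,\qquad \ell_0''\to0,\qquad \delta E\to0 .
\end{equation}
The last limit follows from dominated convergence, since $\delta\xi_{0,j}^2\le c_j\xi_{0,j}^2$ for $j\le N$.

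\begin{lemma}\label{lem:tail}
There are deterministic $N$ and $C$ with the following property. Suppose that $t\le T$, $t<T_\infty$, $M_{t-}\le KE$ and $|\xi_s'|^2\le KE$ for all $s<t$. Then $\ell''_{t-}\le\varepsilon$ and $|X_t-x_0|\le C\sqrt E$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on all fixed data, but not on $N$, $t$ or the trajectory. Put $h_s=g(X_s)''$ and $h^*=\sup_{s\le t}|h_s|<\infty$. Then
\begin{equation}\label{eq:taileq}
\xi_s''=\xi_0''-\int_{(0,s]}h_u\,dM_u,\qquad
h_s=h_0+\int_0^sA^2\xi_u''\,du+B\big(\nabla\Phi(X_s)-\nabla\Phi(x_0)\big)''.
\end{equation}
For $j>N$ we have $a_j^2,\beta_j\le c_j\le\delta$. Hence $|A^2\xi_0''|$ and $|B\xi_0''|$ are at most $\sqrt\delta\,\eta$, and for $s<t$
\[
|A^2\xi_s''|+|B\xi_s''|\le C(\sqrt\delta\,\eta+\delta Eh^*).
\]
We integrate the velocity and use the linear growth of $\nabla\Phi$. For $s\le t$ this gives
\begin{equation}\label{eq:Xbound}
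|X_s-x_0|+|\nabla\Phi(X_s)-\nabla\Phi(x_0)|\le C(\sqrt E+\delta Eh^*).
\end{equation}
Let $r=\sqrt\delta\,\eta+\delta\sqrt E$. By \eqref{eq:small}, $Er^2\to0$. From \eqref{eq:taileq} we get $|h_s-h_0|\le C(r+\delta Eh^*)$. Since $\delta E\to0$, the term containing $h^*$ can be absorbed for large $N$, and
\begin{equation}\label{eq:cone}
|h_s-h_0|\le\tfrac14|h_0|+Cr,\qquad s\le t .
\end{equation}
As $|h_0|\le|g(x_0)|$, we have $h^*\le C$. So the right-hand side of \eqref{eq:Xbound} is at most $C\sqrt E$.

We now substitute \eqref{eq:taileq} in $\ell''_{t-}=\sum_{j>N}\xi_{t-,j}h_{t,j}$ and obtain
\begin{align*}
\ell''_{t-}={}&\ell_0''+t|A\xi_0''|^2+\la B\xi_0'',\nabla\Phi(X_t)-\nabla\Phi(x_0)\ra\\
&-\int_{(0,t)}\la h_s,\,h_t+(t-s)A^2\xi_0''\ra\,dM_s .
\end{align*}
The first line is at most $|\ell_0''|+T\eta^2+C\eta\sqrt{\delta E}$, which tends to $0$. The integral need not be small, but it is almost nonnegative. Indeed, by \eqref{eq:cone} both vectors in the integrand lie within $\frac14|h_0|+Cr$ of $h_0$. Their inner product is therefore at least
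\[
\tfrac7{16}|h_0|^2-Cr|h_0|-Cr^2\ge-C'r^2 .
\]
So the second line is at most $C'KEr^2$, which also tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexp}]
Take $N$ from Lemma~\ref{lem:tail}. Call a reflection at time $t$ \emph{weak} if $\ell_{t-}\le2\varepsilon$. Let $Y_t$ be $E$ plus the sum of the $\alpha_k$ over the reflections in $[0,t]$ that are not weak. Let $\tau$ be the first reflection time at which the reflection is weak or $Y>KE$, with $\tau=\infty$ if there is none.

Since $\alpha|g'|^2\le\alpha|g|^2=2\ell$, a reflection changes $|\xi'|^2$ by
\[
-2\alpha\ell'+\alpha^2|g'|^2\le-2\alpha\ell'+2\alpha\ell=2\alpha\ell'' .
\]
This is at most $\alpha$ when $\ell''\le\varepsilon$. Lemma~\ref{lem:tail} and induction over the reflections now show that, for $t\le\tau\wedge T$ with $t<T_\infty$,
\[
|\xi'_{t-}|^2\le Y_{t-}=E+M_{t-}\le KE,\qquad \ell''_{t-}\le\varepsilon,\qquad |X_t-x_0|\le C\sqrt E .
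\]
At such times the event rate is at most $|\xi'||g'|+\varepsilon$, which is bounded by a deterministic constant $\bar\lambda$.

If moreover $\ell>2\varepsilon$, then $\ell\le2\ell'\le2\sqrt Y|g|$, and so $\ell\alpha=2\ell^2/|g|^2\le8Y$. Put $\sigma_k=\tau\wedge T\wedge T_k$. The compensation formula gives
\[
\E Y_{t\wedge\sigma_k}\le E+8\,\E\int_0^{t\wedge\sigma_k}Y_{s-}\,ds<\infty .
\]
Hence $\E Y_{\sigma_k}\le Ee^{8T}$ by Gr\"onwall's lemma. The expected number of weak reflections in $[0,\sigma_k]$ is at most $2\varepsilon T$. The expected number of all reflections in $[0,\sigma_k]$ is at most $\bar\lambda T$.

If $T_k\le T$, then either $Y_{\sigma_k}>KE$, or $[0,\sigma_k]$ contains a weak reflection, or it contains $k$ reflections. By Markov's inequality,
\[
\P(T_\infty\le T)\le\P(T_k\le T)\le e^{8T}/K+2\varepsilon T+\bar\lambda T/k .
\]
Let $k\to\infty$, and then $K\to\infty$ and $\varepsilon\to0$.
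\end{proof}

\subsubsection{Invariance and approximation}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
\emph{Step 1: finite $N$.} The identity $\cP_t^*=J\cP_tJ$ is known in this case, see \cite{AL}. We recall an argument that needs only $U\in C^1$.

Omit the refreshments, and fix the times and types of the events in $[0,t]$. The map from initial to final state is a composition of shears and reflections, so it preserves $dx\,\nu(d\xi)$. The probability density of the path is the product of the rates at its events, multiplied by $\exp(-\int_0^t\lambda\,ds)$, where $\lambda$ is the total rate. Reversing time and velocity leaves the rates at the events unchanged. Since $r^-=r^+-r$, it replaces $\int_0^t\lambda\,ds$ by $\int_0^t\lambda\,ds-U(X_t)+U(X_0)$. A path and its reversal thus have the same weight when the initial law is $\mu_N$, which proves the identity.

Refreshment adds to the generator a bounded self-adjoint operator commuting with $J$, so the identity persists. Invariance follows from $\cP_t^*1=1$.

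\emph{Step 2: convergence of paths.} We prove slightly more than is stated. Let $N_k$ be finite and non-decreasing with limit $N\le\infty$. Let $\Phi^k\in C^1(\cH_{N_k})$ be such that $\Phi^k-\Phi$ and $\nabla\Phi^k-\Proj_{N_k}\nabla\Phi$ tend to $0$ uniformly on $\cH_{N_k}$. Let $g^k$ and $\ell^k$ be the corresponding versions of $g$ and $\ell$.

For the BPS, say that $(x^k,\xi^k)$ converges to $(x,\xi)$ if
\[
|x^k-x|+|g^k(x^k)-g(x)|+\sum_jc_j(\xi^k_j-\xi_j)^2+|\ell^k(x^k,\xi^k)-\ell(x,\xi)|\to0 .
\]
The projections of any state converge to it in this sense. By \eqref{eq:flow} convergence is preserved by the flow, locally uniformly in time. It is preserved by a reflection when $\ell(x,\xi)>0$. It is preserved in probability by a refreshment with a common Gaussian sequence, because $\ell^k-\ell$ is then conditionally centred Gaussian with variance $|g^k(x^k)-g(x)|^2$.

Generate the event times of all processes from the same exponential variables. The time at which $\int\ell^+dt$ reaches an independent exponential level is almost surely continuous under locally uniform perturbations of $\ell$. Indeed, this can fail only for countably many levels. Almost surely $\ell>0$ at that time if it is finite, and it differs from the next refreshment time. By induction, the successive event times, event types and states converge in probability.

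For the ZZS use the notion $x^k\to x$, $g^k(x^k)\to g(x)$ in $\ell^1$ and $\xi^k=\Proj_{N_k}\xi$. The rates then converge in $\ell^1$. A common uniform variable selects the same coordinate at an event with probability tending to one, and the same induction applies.

The limiting process is non-explosive, and almost surely it has no event at a given time. So the positions converge in probability uniformly on $[0,T]$, and each velocity coordinate converges in probability at each fixed time. With $N$ finite and fixed, and converging initial states, the same argument shows that $\cP_t$ preserves bounded continuous functions.

\emph{Step 3.} Draw the initial state from $\pi_0\times\nu$, and weight the $k$-th process by the normalised density proportional to $\exp(-\Phi^k(\Proj_{N_k}x))$. These weights converge boundedly, so the stationary processes converge in law. Invariance and the identity $(f_1,\cP_tf_2)=(Jf_2,\cP_tJf_1)$ pass to the limit for bounded continuous cylindrical functions. They extend to $L^2(\mu)$ by density.
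\end{proof}

\subsection{Proofs of Section~\ref{sec:cost}}\label{sec:proofs3}

Until Section~\ref{sec:conclusion} we fix $N<\infty$ and omit it from the notation. We also assume that $\Phi$ is smooth on $\cH_N$, with bounded derivatives of all orders $\ge2$. This holds after convolution with a symmetric mollifier. Mollification preserves Assumption~\ref{ass} with the same $L$ and $\kappa$, and Steps 2 and 3 above allow us to remove it at the end.

\subsubsection{Elliptic estimates}
Put $D_j=\beta_j\partial_j$, so that $g_j=D_jU$, and define
\[
G=\sum_jD_j^*D_j=\sum_j(-D_j^2+g_jD_j)\quad\text{on }L^2(\pi).
\]
We use three standard facts, for which see \cite{BGL}.

First, $G$ is essentially self-adjoint on $C_c^\infty$. So $\Dom(G)$ consists of those $h\in L^2(\pi)$ for which $Gh\in L^2(\pi)$ in the sense of distributions.

Second, since $\nabla^2U$ is bounded, Bochner's identity holds on $\Dom(G)$:
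\begin{equation}\label{eq:bochner}
\|Gh\|^2=\|D^2h\|^2+\pi\la BDh,\nabla^2U\,BDh\ra=\|D^2h\|^2+\|ADh\|^2+\pi\la BDh,\nabla^2\Phi\,BDh\ra .
\end{equation}

Third, the Brascamp--Lieb inequality and the Holley--Stroock perturbation lemma give, for every set $I$ of coordinates,
\begin{equation}\label{eq:poincare}
\Var_\pi(f\mid x_{I^c})\le\kappa\sum_{j\in I}\gamma_j^2\,\pi\big((\partial_jf)^2\mid x_{I^c}\big).
\end{equation}

We also have $\pi(g_j^2\varphi^2)=\pi(\varphi^2D_jg_j+2g_j\varphi D_j\varphi)$ for $\varphi\in C_c^\infty$, and $D_jg_j\le(1+L\gamma_1^2)a_j^2$. By Young's inequality and density,
\begin{equation}\label{eq:weight}
\|g_j\varphi\|\les a_j\|\varphi\|+\|D_j\varphi\|,\qquad\varphi\in H^1(\pi).
\end{equation}

For convex $\Phi$ the next lemma is immediate from \eqref{eq:bochner}. In general the negative term cannot be controlled by the spectral gap of $G$, which tends to zero with $a_N$.

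\begin{lemma}\label{lem:elliptic}
For $h\in\Dom(G)$ we have $\|D^2h\|+\|ADh\|+\|BDh\|\les\|Gh\|$.
\end{lemma}

\begin{proof}
Let $f=Gh$. By \eqref{eq:bochner} it suffices to show that $\|BDh\|\les\|f\|$. Let $\bar\E$ denote conditional expectation under $\pi$ given $(x_j)_{j>n}$.

Suppose that $N>n$. The marginal law of $(x_j)_{j>n}$ has a smooth potential $\bar U$. In these coordinates
\[
\nabla\bar U=\bar\E\nabla U,\qquad
\nabla^2\bar U=\Sigma^{-1}+\bar\E\nabla^2\Phi-\operatorname{Cov}\big(\nabla\Phi\mid(x_j)_{j>n}\big).
\]
By \eqref{eq:poincare} the conditional covariance is at most $\kappa\gamma_1^2L^2$ times the identity. So $\nabla^2\bar U$ is bounded, and $\nabla^2\bar U\ge\frac12\Sigma^{-1}$ by \eqref{eq:n}.

Let $\bar G$ be the analogue of $G$ for this marginal. It has a spectral gap because $N$ is finite, so we can solve $\bar G\bar h=\bar\E f$. Bochner's identity for $\bar G$ gives $\|AD\bar h\|^2\le2\|f\|^2$, and hence $\|BD\bar h\|\les\|f\|$. Regarding $\bar h$ as a function of all coordinates, we have
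\[
G\bar h=\bar\E f+\la\nabla\Phi-\bar\E\nabla\Phi,\,BD\bar h\ra .
\]
The last term has conditional mean zero, and its norm is at most $\sqrt\kappa\gamma_1L\|BD\bar h\|$. Therefore $\tilde h=h-\bar h$ lies in $\Dom(G)$, and $\tilde f=G\tilde h$ satisfies $\bar\E\tilde f=0$ and $\|\tilde f\|\les\|f\|$. If $N\le n$, the same holds with $\bar h=0$.

Finally, \eqref{eq:poincare} in the coordinates $j\le n$ gives
\[
\|D\tilde h\|^2=(\tilde f,\tilde h-\bar\E\tilde h)\le\sqrt\kappa\,a_n^{-1}\|\tilde f\|\,\|D\tilde h\| .
\]
Thus $\|BD\tilde h\|\le\beta_1\|D\tilde h\|\les\|f\|$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $f\in H^1(\pi)$ with $\pi(f)=0$, and let $\sigma>0$. Put $h=(\sigma+G)^{-1}f$, $w_j=D_jh$ and $b_j=(\sigma+a_j^2)^{1/2}$. Then $w_j\in\Dom(G)$, and there are numbers $q_j\ge0$ with $\sum_jq_j^2\les\|\nabla f\|^2$ such that
\begin{equation}\label{eq:w}
\|w_j\|\le\frac{\beta_jq_j}{b_j^2},\qquad
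\|Dw_j\|\le\frac{\beta_jq_j}{b_j},\qquad
\|Gw_j\|\le\beta_jq_j,\qquad
(f,h)\le\kappa\sum_j\frac{\gamma_j^2q_j^2}{b_j^2}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $D_j$ to the equation for $h$ gives, in the sense of distributions,
\[
(b_j^2+G)w_j=\beta_j\,(\nabla f-\nabla^2\Phi\,BDh)_j .
\]
Let $q_j=\|(\nabla f-\nabla^2\Phi\,BDh)_j\|$. By Lemma~\ref{lem:elliptic} and \eqref{eq:poincare} we have $\|BDh\|\les\|Gh\|\le\|f\|\les\|\nabla f\|$. So $\sum_jq_j^2\les\|\nabla f\|^2$ and $w_j\in\Dom(G)$. The first three bounds follow from the spectral theorem. Since $\pi(h)=0$, \eqref{eq:poincare} gives
\[
(f,h)=\sigma\|h\|^2+\|Dh\|^2\le\kappa\sum_j\frac{b_j^2}{a_j^2}\|w_j\|^2 ,
\]
and the fourth bound follows.
\end{proof}

\subsubsection{Resolvent estimates}
Let $\cL$ be the generator of $\cP_t$ on $L^2(\mu)$, and let $\Pi$ denote integration over $\xi$. For $s>0$ and centred $f\in L^2(\mu)$ put
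\[
u=(s-\cL)^{-1}f,\qquad R_s(f)=(f,u)=s\|u\|^2-(u,\cL u).
\]
Let $\mathfrak m$ be the spectral measure of the stationary process $f(Z_t)$. Then $R_s(f)=\int s(s^2+y^2)^{-1}\mathfrak m(dy)$. Since $\min(1,4/z^2)\le5/(1+z^2)$, we have
\begin{equation}\label{eq:mse}
\E\Big|\frac1T\int_0^Tf(Z_t)\,dt\Big|^2=\int\frac{\sin^2(yT/2)}{(yT/2)^2}\,\mathfrak m(dy)\le\frac5T\,R_{1/T}(f).
\end{equation}

\begin{prop}\label{prop:res}
For both samplers, every centred $f\in H^1(\pi)$ and every $T>0$,
\[
R_{1/T}(f)\les T\omega_N(T)\,\|\nabla f\|^2 .
\]
\end{prop}

Both proofs use a test function $\varphi=ch-\la\xi,Dh\ra$, where $h\in\Dom(G)$ and $c\in\R$. Such a function lies in $\Dom(\cL^*)$, and $\cL^*\varphi=J\cL J\varphi$ is given by the usual formula for the generator. For $h\in C_c^\infty$ this follows from Dynkin's formula, as all terms are bounded by polynomials in $|\xi|$. For general $h$ we approximate in the graph norm of $G$, using \eqref{eq:bochner}, \eqref{eq:weight} and the closedness of $\cL^*$. Throughout, $s=1/T$.

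\begin{proof}[Proof of Proposition~\ref{prop:res} for the BPS]
The generator is the sum of $\rho(\Pi-1)$ and the generator without refreshments, which is dissipative. Hence
\begin{equation}\label{eq:dissB}
-(\psi,\cL\psi)\ge\rho\|(1-\Pi)\psi\|^2,\qquad\psi\in\Dom(\cL).
\end{equation}
Take $h$ and $w$ from Lemma~\ref{lem:poisson} with $\sigma=s(\rho+s)$, and let $\varphi=(\rho+s)h-\la\xi,w\ra$. Write $\theta=\la\xi,g\ra/|g|$, with $\theta=0$ where $g=0$. Then
\[
\cL^*h=-\la\xi,w\ra,\qquad
\cL^*\la\xi,w\ra=-\la\xi,Dw\,\xi\ra+2(\theta^-)^2\la g,w\ra-\rho\la\xi,w\ra .
\]
Since $Gh=-\Tr Dw+\la g,w\ra$, we obtain $(s-\cL^*)\varphi=f+r$, where
\[
r=\Tr Dw-\la\xi,Dw\,\xi\ra+\big(2(\theta^-)^2-1\big)\la g,w\ra .
\]
Given $x$ with $g(x)\ne0$, the variable $2(\theta^-)^2$ has mean $1$ and variance $5$. The quadratic form has mean $\Tr Dw$ and variance $2|Dw|^2$. So $\Pi r=0$ and $\|r\|^2\le4\|Dw\|^2+10\|\la g,w\ra\|^2$.

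Pairing with $u$ gives $(\rho+s)(f,h)=R_s(f)+(u,r)$. By \eqref{eq:dissB}, $|(u,r)|\le(R_s(f)/\rho)^{1/2}\|r\|$. Young's inequality now yields
\begin{equation}\label{eq:basic}
R_s(f)\le2(\rho+s)(f,h)+\rho^{-1}\big(4\|Dw\|^2+10\|\la g,w\ra\|^2\big).
\end{equation}
By \eqref{eq:w}, both $a_j\|w_j\|$ and $\|Dw_j\|$ are at most $\gamma_jq_j$. So $\|Dw\|\les\|\nabla f\|$, and \eqref{eq:weight} gives
\[
\|\la g,w\ra\|\le\sum_j\|g_jw_j\|\les\sum_j\gamma_jq_j\les(\Tr\Sigma)^{1/2}\|\nabla f\| .
\]
For $s\le1$ we conclude that
\[
R_s(f)\les\Big(1+\sup_j\frac{\gamma_j^2}{s+a_j^2}\Big)\|\nabla f\|^2\les T\omega_N(T)\|\nabla f\|^2 .
\]
For $s>1$ we use $R_s(f)\le\|f\|^2/s$, \eqref{eq:poincare} and $\omega_N(T)\ges1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res} for the ZZS]
\emph{Step 1: dissipation.} Expand $u=\sum_Iu_I(x)\prod_{j\in I}\xi_j$ over the subsets $I$ of $\{1,\dots,N\}$, and put $m_j=|g_j|+2\rho_j$. We claim that
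\begin{equation}\label{eq:dissZ}
R_s(f)\ge\sum_I\pi\Big(u_I^2\sum_{j\in I}m_j\Big).
\end{equation}
By Fatou's lemma we may assume that $f$, and hence $u$, is bounded and continuous. The martingale $\mathcal M_t=u(Z_t)-u(Z_0)-\int_0^t\cL u(Z_{t'})\,dt'$ has second moment $-2t(u,\cL u)$ in stationarity. This is at least the expected sum of its squared jumps. With $F_j$ denoting the reversal of $\xi_j$, we obtain
\[
-2(u,\cL u)\ge\sum_j\mu\big(\lambda_j(F_ju-u)^2\big)=\tfrac12\sum_j\mu\big(m_j(F_ju-u)^2\big).
\]
Here we used $\lambda_j+F_j\lambda_j=m_j$. As $\Pi(F_ju-u)^2=4\sum_{I\ni j}u_I^2$, the claim follows.

\emph{Step 2: the test function.} Take $h$ and $w$ from Lemma~\ref{lem:poisson} with $\sigma=s^2$, and let $\varphi=sh-\la\xi,w\ra$. Using $2(\xi_jg_j)^-=|g_j|-\xi_jg_j$ and $D_iw_j=D_jw_i$, we find
\[
(s-\cL^*)\varphi=f-\sum_jm_jw_j\xi_j-2\sum_{i<j}\xi_i\xi_jD_iw_j .
\]
We pair this with $u$ and use \eqref{eq:dissZ}, the Cauchy--Schwarz inequality and Young's inequality. The result is
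\begin{equation}\label{eq:basicZ}
R_s(f)\le2s(f,h)+\sum_j\pi(m_jw_j^2)+4\sum_j\sum_{i<j}\pi\Big(\frac{(D_iw_j)^2}{m_i+m_j}\Big).
\end{equation}

\emph{Step 3: a Hardy inequality.} For $i<j$ and $\psi\in H^1(\pi)$ we show that
\begin{equation}\label{eq:hardy}
a_j^2\,\pi\Big(\frac{\psi^2}{m_i+m_j}\Big)\les\|\psi\|\big(a_i\|\psi\|+\|D_i\psi\|+\|D_j\psi\|\big).
\end{equation}
If $\rho_i>0$ this is clear, since $m_i\ge2\rho$ and $a_j^2\le a_1a_i$.

Otherwise either $i>n$ or $\Phi$ is convex. In both cases the $2\times2$ matrix $H=(D_kD_lU)_{k,l\in\{i,j\}}$ is at least $\frac12a_j^2$ times the identity. Let $\hat g=(g_i,g_j)$, $\hat D=(D_i,D_j)$ and $y=\hat g/(|\hat g|^2+\varepsilon)^{1/2}$. The trace of $H$ minus its largest eigenvalue is its smallest eigenvalue. Therefore
\[
\hat D\cdot y=\frac{\Tr H}{(|\hat g|^2+\varepsilon)^{1/2}}-\frac{\la\hat g,H\hat g\ra}{(|\hat g|^2+\varepsilon)^{3/2}}\ge\frac{a_j^2}{2(|\hat g|^2+\varepsilon)^{1/2}} .
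\]
For $\psi\in C_c^\infty$, integration by parts and $|y|\le1$ give
\[
\pi(\psi^2\,\hat D\cdot y)=\pi\big(\psi^2\la y,\hat g\ra-2\psi\la y,\hat D\psi\ra\big)\le\|\psi\|\big(\|\hat g\psi\|+2\|\hat D\psi\|\big).
\]
Let $\varepsilon\to0$, and use \eqref{eq:weight}, $a_j\le a_i$ and $|\hat g|\le m_i+m_j$. This proves \eqref{eq:hardy} on $C_c^\infty$. It extends to $H^1(\pi)$ by Fatou's lemma.

\emph{Step 4: summation.} Apply \eqref{eq:hardy} to $\psi=D_iw_j$ and sum over $i<j$. The Cauchy--Schwarz inequality, Lemma~\ref{lem:elliptic} applied to $w_j$, and \eqref{eq:w} give
\[
\sum_{i<j}\pi\Big(\frac{(D_iw_j)^2}{m_i+m_j}\Big)\les\frac{\|Dw_j\|\big(\|ADw_j\|+\|D^2w_j\|\big)}{a_j^2}\les\frac{\|Dw_j\|\,\|Gw_j\|}{a_j^2}\le\frac{\gamma_j^2q_j^2}{b_j}.
\]
Next, $\rho_j\les a_j$. So \eqref{eq:weight} and \eqref{eq:w} give
\[
\pi(m_jw_j^2)\les\|w_j\|\big(a_j\|w_j\|+\|Dw_j\|\big)\les\frac{\beta_j^2q_j^2}{b_j^3}\le\frac{\gamma_j^2q_j^2}{b_j}.
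\]
Finally $s(f,h)\le\kappa\sum_j\gamma_j^2q_j^2/b_j$, because $s\le b_j$. Since $b_j\ge\max(s,a_j)$, inserting these three bounds in \eqref{eq:basicZ} proves the proposition.
\end{proof}

\subsubsection{Proofs of the theorems}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
(i) For finite $N$ and smooth $\Phi$, combine \eqref{eq:mse} with Proposition~\ref{prop:res}. The general case, including $N=\infty$, follows from Fatou's lemma and the convergence in law established in the proof of Proposition~\ref{prop:inv}. The means of a Lipschitz function converge by \eqref{eq:dom}.

(ii) We first show that
\begin{equation}\label{eq:disp}
\E|X_{t,j}-X_{0,j}|^2\les\gamma_j^2\,t/\tau_j,\qquad t\le\tau_j .
\end{equation}
The displacement is $\beta_j\int_0^t\xi_{s,j}\,ds$. For the ZZS its modulus is at most $\beta_jt=\gamma_jt/\tau_j$. For the BPS, \eqref{eq:dissB} and $\Pi\xi_j=0$ give $R_s(\xi_j)\le(R_s(\xi_j)/\rho)^{1/2}$, so that $R_s(\xi_j)\le1/\rho$. Then \eqref{eq:mse} bounds the left-hand side of \eqref{eq:disp} by $5\beta_j^2t/\rho$. This passes to the limit as in (i).

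By \eqref{eq:dom} the variables $x_j/\gamma_j$ have uniformly bounded densities under $\pi_N$. So $\Var_{\pi_N}(x_j)\ges\gamma_j^2$. For $T\le c\tau_j$ with $c\le1$, \eqref{eq:disp} shows that the time average of $X_{t,j}$ is within $O(\sqrt c\,\gamma_j)$ of $X_{0,j}$ in $L^2$. Take $f(x)=x_j$ and $c$ small.

(iii) For the BPS, $\Lambda_N=\rho+\pi_N(|g|)/\sqrt{2\pi}$. Write $g=\Proj_N(Az+B\nabla\Phi)$ with $z_j=x_j/\gamma_j$. Under $\pi_0$ the variable $|\Proj_NAz|^2$ has mean $S_N$ and variance at most $2a_1^2S_N$, and the moments of $|B\nabla\Phi(\Proj_Nx)|$ are bounded. By \eqref{eq:dom},
\begin{equation}\label{eq:conc}
\big\||g|^2-S_N\big\|\les S_N^{1/2}.
\end{equation}
Hence $\pi_N(|g|)=S_N^{1/2}+O(1)$. Since $\rho>0$, this gives $\Lambda_N\asymp S_N^{1/2}$.

For the ZZS, $\Lambda_N=\sum_{j\le N}(\frac12\pi_N(|g_j|)+\rho_j)$. By \eqref{eq:dom}, $\pi_N(|g_j|)\les a_j$. Conversely, integration by parts and \eqref{eq:dom} give
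\[
\pi_N(|g_j|)\ge\pi_N(g_j\tanh z_j)=a_j\,\pi_N(\cosh^{-2}z_j)\ges a_j .
\]

By (i) and (ii), $\sup_TTe_N(T)\asymp\sup_{j\le N}\gamma_j^2\tau_j$. Together with (iii) this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
(i) Since $\gamma_j\to0$, we have $\omega_\infty(T)\to0$. By Theorem~\ref{thm:cost}(i), the limit in Birkhoff's theorem equals $\pi(f)$ for Lipschitz $f$. By density this holds for all $f\in L^1(\pi)$. The measures $\mu$ and $\pi_0\times\nu$ are equivalent.

(ii) We have $\tau_j\to\infty$. So by \eqref{eq:disp} the correlation of $X_{0,j}$ and $X_{t,j}$ tends to $1$ as $j\to\infty$.

(iii) First let $N$ be finite, $\Phi$ smooth and $f$ centred. Since $Jf=f$ and $J\Pi=\Pi J=\Pi$,
\[
(f,\cP_{2t}f)=(J\cP_tf,\cP_tf)\ge\|\cP_tf\|^2-2\|(1-\Pi)\cP_tf\|^2 .
\]
By \eqref{eq:dissB}, $2\rho\int_0^\infty\|(1-\Pi)\cP_tf\|^2dt\le\|f\|^2$. As $\|\cP_tf\|$ is non-increasing, it follows that
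\[
T\|\cP_Tf\|^2\les\int_0^\infty e^{-2t/T}\|\cP_tf\|^2dt\le\tfrac12R_{1/T}(f)+\|f\|^2/\rho .
\]
Proposition~\ref{prop:res} gives the stated bound for $T\ge1$. For $T<1$ it follows from \eqref{eq:poincare}. For bounded Lipschitz $f$ the bound passes to the limit by Steps 2 and 3 of the proof of Proposition~\ref{prop:inv}. Truncation then removes the boundedness.

If $X_0$ has density $\varrho$ with respect to $\pi$, then $Z_t$ has density $J\cP_t\varrho$ with respect to $\mu$. Approximating $\varrho$ in $L^1(\pi)$ by Lipschitz functions shows that this density tends to $1$ in $L^1(\mu)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:high}}\label{sec:proofs4}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We omit $N$, and write $S=S_N$ and $F$ for $\Proj_NF$. With $p=\Sigma^{1/2}\xi$ we have $\dot X=Ap$ and $F=\Sigma^{1/2}g$. Give $(Y,P)$ the same initial value, refreshment times and refreshed values as $(X,p)$. Define the corrected momentum
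\[
\tilde p=p-\ell F(X)/S .
\]
A reflection changes $p$ by $-\alpha F$ and $\ell$ by $-\alpha|g|^2$. So it changes $\tilde p$ by $-\alpha(1-|g|^2/S)F$. At time $0$ and after each refreshment, $\tilde p-P=-\ell F/S$. Between events, for almost every $t$,
\begin{align*}
\tfrac d{dt}(X-Y)&=A(\tilde p-P)+\ell AF(X)/S,\\
\tfrac d{dt}(\tilde p-P)&=F(Y)-F(X)+(1-\dot\ell/S)F(X)-(\ell/S)\tfrac d{dt}F(X),
\end{align*}
and $|\frac d{dt}F(X)|\les|p|$.

It follows that $\Delta_t=|X_t-Y_t|+|\tilde p_t-P_t|$ satisfies $\Delta_t\le C\int_0^t\Delta_s\,ds+\mathcal E_T$ for $t\le T$. Here $\mathcal E_T$ is the sum of the norms of the initial error, of the errors at events and of the integrated error terms above. Under $\mu_N$ we have $\E[\ell^+\alpha\mid x]\le1$. Stationarity and the compensation formula therefore give
\[
\E\,\mathcal E_T\les\frac{1+T}S\,\mu_N\Big((|F|+|p|)\big(|\ell|+|\dot\ell-S|+\big||g|^2-S\big|\big)\Big).
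\]
The first factor inside the integral is bounded in $L^2$, by \eqref{eq:dom}. The second has $L^2$ norm $O(\sqrt S)$. This follows from \eqref{eq:conc}, from $\|\ell\|=\|g\|$, and from $\big|\dot\ell-|A\xi|^2\big|\le L|B\xi|^2$. Gr\"onwall's lemma now proves the coupling bound.

The Hamiltonian vector field is globally Lipschitz. So its Galerkin approximations, with projected initial and refreshed values, converge uniformly on $[0,T]$. The densities of the initial laws converge as in the proof of Proposition~\ref{prop:inv}. Hence $Y^N\to Y$ in law. The last assertion follows from this, the coupling bound and Theorem~\ref{thm:cost}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrtd}]
This is the finite dimensional setting above with $N=d$, $B=I$, $\Sigma=(2/m)I$ and $\Phi=U-m|x|^2/4$. We may again assume that $U$ is smooth. We use \eqref{eq:mse} and \eqref{eq:basic}, whose constants are absolute.

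Let $f^1,\dots,f^k$ be the centred components of $f$. Put $h^i=(\sigma+G)^{-1}f^i$ with $\sigma=s(\rho+s)$, and $w^i=\nabla h^i$. The Jacobian of $f$ has rank at most $d$ and operator norm at most $1$. So the Poincar\'e inequality gives $\sum_i\|f^i\|^2\le d/m$. It also gives
\[
(\rho+s)(f^i,h^i)\le\frac{\rho+s}{m+s^2}\|f^i\|^2\le\frac{3\sqrt M}{2m}\|f^i\|^2 .
\]
By Bochner's identity and convexity, $\|\nabla w^i\|\le\|Gh^i\|\le\|f^i\|$.

For every unit vector $y\in\R^k$ the function $\sum_iy_if^i$ is $1$-Lipschitz. The Bakry--\'Emery estimate $\mathrm{Lip}(e^{-tG}\psi)\le e^{-mt}\mathrm{Lip}(\psi)$, see \cite{BGL}, shows that $\sum_iy_ih^i$ is $1/m$-Lipschitz. The matrix with rows $w^i$ thus has operator norm at most $1/m$ almost everywhere. Consequently
\[
\sum_i\|\la g,w^i\ra\|^2\le\frac{\pi(|\nabla U|^2)}{m^2}=\frac{\pi(\Delta U)}{m^2}\le\frac{Md}{m^2}.
\]
Summing \eqref{eq:basic} over $i$ gives $\sum_iR_s(f^i)\le17\sqrt M\,d/m^2$, and \eqref{eq:mse} gives the error bound. The event rate is at most $\sqrt M+(Md/2\pi)^{1/2}\le2\sqrt{Md}$, which gives the number of events.
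\end{proof}

\end{document}
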